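# Sharp connectivity bounds for the Morse complex, and a conjecture of Scoville and Zaremsky

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scoville and Zaremsky proved that the Morse complex $\mathcal M(\Delta)$ is $(D-2)$-connected if $\Delta$ has a vertex of degree $D$. We prove that if a vertex lies in $s$ simplices of dimensions $1,\dots,j$, then $\mathcal M(\Delta)$ is $(\lceil s/j\rceil-2)$-connected. The factor $1/j$ is optimal for every $j$. We also prove that $\mathcal M(\Delta)$ is $(n-\gamma-2)$-connected, where $n$ is the number of vertices and $\gamma$ the domination number, and that its connectivity grows exponentially with $\dim\Delta$. Finally, we disprove the Scoville–Zaremsky conjecture in every dimension $k\ge5$. We prove a corrected version whose constant has the optimal order $1/k$.

## 1. Introduction

All complexes are finite, and simplices of $\Delta$ are nonempty sets. A *facet* of a simplex is a face of codimension one. A *pair* $(\sigma,\tau)$ consists of a simplex $\tau$, its *upper* simplex, and a facet $\sigma$ of $\tau$, its *lower* simplex. The pairs are the edges of the Hasse diagram of $\Delta$. A *matching* is a set of pairs in which no simplex is used twice.

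Given a matching $U$, write $\sigma\to\sigma'$ if $(\sigma,\tau)\in U$ and $\sigma'\ne\sigma$ is a facet of $\tau$. Write $\sigma\rightsquigarrow\sigma'$ if there is a directed path, possibly of length zero, from $\sigma$ to $\sigma'$. The matching is *acyclic* if there is no directed cycle. The *Morse complex* $\mathcal M(\Delta)$ of Chari and Joswig [CJ] is the simplicial complex of acyclic matchings. Put
$$\eta(\Delta)=\sup\{m\ge 0:\ \mathcal M(\Delta)\text{ is }(m-2)\text{-connected}\}.$$
Here $(-1)$-connected means nonempty, and every space is $(-2)$-connected. Thus $\eta(\Delta)\ge t$ says that $\mathcal M(\Delta)$ is $(\lceil t\rceil-2)$-connected.

We use the following parameters:

- $n$, $D$ and $\gamma$ are the number of vertices, the maximum degree and the domination number of the graph $\Delta^{(1)}$;
- $h$ and $d$ are the number of edges and the maximum degree of the Hasse diagram;
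- $\mu=\dim\mathcal M(\Delta)+1$ is the largest size of an acyclic matching.

### Previous results

Scoville and Zaremsky proved that
$$\eta(\Delta)\ge D \tag{1}$$
for every $\Delta$ [SZ, Theorem 2.7], and deduced $\eta(\Delta)\ge\dim\Delta$ [SZ, Theorem 5.1]. For graphs they also proved [SZ, Theorem 4.3]
$$\eta(\Delta)\ge \frac{h}{2d}. \tag{2}$$
They conjectured that (2) holds for all complexes [SZ, Conjecture 2.8].

Jojić [Jo, Theorem 12], extending work of Kozlov [Ko], considered graphs whose vertex set is partitioned by $r$ closed neighbourhoods. He showed that the $(n-r-1)$-skeleton of the Morse complex is then shellable, which gives $\eta\ge n-r=n-\gamma$ for those graphs.

Later papers [DLS, DS, Sc] determine homotopy types in special cases, and (1) is still the general bound used in [Sc]. I know of no stronger general bound and of no earlier resolution of the conjecture.

### New results

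For a set $S$ of vertices, let $\mathcal N(S)$ be the set of simplices $\sigma$ that are disjoint from $S$ and satisfy $\sigma\cup\{s\}\in\Delta$ for some $s\in S$. Let $N_i(S)$ be the number of members of $\mathcal N(S)$ with $i$ vertices. In particular, $N_i(\{v\})$ is the number of $i$-dimensional simplices containing $v$.

**Theorem A.** *Let $\omega_1,\omega_2,\ldots\ge0$ satisfy $i\,\omega_i+\omega_{i+1}\le1$ for all $i\ge1$. Then for every complex $\Delta$ and every vertex set $S$,*
$$\eta(\Delta)\ge\sum_{i\ge1}\omega_iN_i(S).$$

**Corollary B.** *Let $\Delta$ be any complex.*

1. *If a vertex lies in $s$ simplices of dimensions $1,\dots,j$, then $\eta(\Delta)\ge s/j$.*
2. *$\eta(\Delta)\ge n-\gamma$.*
3. *If $\dim\Delta\ge k$, then $\eta(\Delta)\ge\dfrac{2^{k+1}-1}{k+1}-1$.*

The case $j=1$ of part 1 is (1). Part 2 implies (1), the graph bound (2), and the bound from Jojić's theorem; see Section 3. Part 3 replaces a linear bound by an exponential one. For example, the Morse complex of the $10$-simplex is $184$-connected, whereas (1) gives $8$-connected.

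**Theorem C.** *If $\dim\Delta=k\ge1$, then*
$$\eta(\Delta)\ge\frac{\mu}{k+1}\ge\frac{h}{(k+2)\,d}\qquad\text{and}\qquad \eta(\Delta)\ge\Bigl(1-\frac{1+k\ln d}{d}\Bigr)\frac{h}{k\,d}.$$

The next two theorems show how close these bounds are to the truth.

**Theorem D.** *For every $k\ge1$ and $\varepsilon>0$ there is a $k$-dimensional complex $\Delta$ with a vertex $v$ such that*
$$\eta(\Delta)\le(1/k+\varepsilon)\,N_k(\{v\})\le(1/k+\varepsilon)\,\mu .$$

So the factor $1/j$ in Corollary B(1) is optimal for every $j$. Likewise, the factor $1/(k+1)$ in Theorem C cannot be raised above $1/k$.

Let $c_k$ be the largest constant such that $\eta(\Delta)\ge c_k\,h/d$ for all $k$-dimensional $\Delta$. The Scoville–Zaremsky conjecture says that $c_k\ge\frac12$ for all $k$.

**Theorem E.** *For every $k\ge2$,*
$$\frac1{k+2}\le c_k\le\frac{2k-1}{k^2\bigl(1-(1-1/k)^{k+1}\bigr)}<\frac{3.17}{k}.$$
*The conjecture is false in every dimension $k\ge5$. It remains false if $\frac12$ is replaced by any positive constant independent of the dimension.*

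In dimension $2$, Theorem C proves the conjecture up to a factor that tends to $1$ as $d\to\infty$. I do not decide the exact inequality (2) in dimensions $2$, $3$ and $4$. The examples in Theorems D and E come from existence arguments.

Beyond basic algebraic topology and Chernoff's bound, the proofs use only the carrier lemma and Pippenger's matching theorem. Both are stated where they are needed.

## 2. A connectivity criterion

The following lemma is a variant, for complexes that need not be flag, of the grounding argument of Belk and Forrest [BF] used in [SZ]. It is also related to domination bounds for independence complexes [Me, KK].

**Lemma 1.** *Let $W$ be a simplex of a complex $X$, and let $t>0$. Suppose that every simplex $U$ of $X$, and also $U=\varnothing$, is assigned a set $\Phi(U)\subseteq W$ such that:*

1. *$U\cup\Phi(U)\in X$;*
2. *$U'\subseteq U$ implies $\Phi(U')\supseteq\Phi(U)$;*
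3. *$\Phi(U)=\varnothing$ implies $|U|\ge t$.*

*Then $X$ is $(\lceil t\rceil-2)$-connected.*

*Proof.* We use the carrier lemma [Bj, Lemma 10.1]. Suppose each nonempty simplex $U$ of a complex $Y$ is assigned a contractible subcomplex $C(U)\subseteq X$, increasing with $U$. The lemma says that there is a map $Y\to X$ sending each $U$ into $C(U)$, and that any two such maps are homotopic.

Put $m=\lceil t\rceil-1$. Since $\Phi(\varnothing)\ne\varnothing$, the complex $X$ is nonempty, so we may assume $m\ge1$. Let $Y$ be the $(m-1)$-skeleton of $X$. For nonempty $U\in Y$, define the following unions of closed simplices:
$$C(U)=\bigcup_{\varnothing\ne U'\subseteq U}\overline{U'\cup\Phi(U')},\qquad C'(U)=\bigcup_{\varnothing\ne U'\subseteq U}\overline{\Phi(U')}.$$
Both increase with $U$. Every simplex listed contains $\Phi(U)$, which is nonempty because $|U|\le m<t$. So $C(U)$ and $C'(U)$ are cones.

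Choose $g\colon Y\to X$ carried by $C'$. Both $g$ and the inclusion $Y\hookrightarrow X$ are carried by $C$, so they are homotopic. The image of $g$ lies in the closed simplex $W$, so the inclusion is null-homotopic. Every map $S^j\to X$ with $j\le m-1$ is homotopic to a map into $Y$. Hence $X$ is $(m-1)$-connected. ∎

## 3. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* We may assume that the right-hand side is positive. For each $\sigma\in\mathcal N(S)$ choose a simplex $\sigma^+=\sigma\cup\{s\}$ with $s\in S$, and let
$$W=\{(\sigma,\sigma^+):\sigma\in\mathcal N(S)\}.$$
This is a matching, because $\sigma=\sigma^+\setminus S$ and $\sigma^+$ meets $S$. It is acyclic, because every facet of $\sigma^+$ other than $\sigma$ meets $S$ and so is not a lower simplex of $W$.

Let $U$ be an acyclic matching. Call a simplex $\sigma$ *exposed* if $\rho\rightsquigarrow\sigma$ in $U$ for some simplex $\rho$ that meets $S$. Define
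$$\Phi(U)=\{(\sigma,\sigma^+)\in W:\ U\text{ uses neither }\sigma\text{ nor }\sigma^+,\text{ and }\sigma\text{ is not exposed}\}.$$
We check the conditions of Lemma 1. Condition 2 is clear.

*Condition 1.* The set $U\cup\Phi(U)$ is a matching. Suppose it has a directed cycle. Since $U$ is acyclic, the cycle passes through a lower simplex $\sigma$ of $\Phi(U)$. The successor $\rho$ of $\sigma$ on the cycle meets $S$. Follow the cycle from $\rho$ to the next lower simplex $\sigma'$ of $\Phi(U)$, which may be $\sigma$ itself. This part of the cycle uses only arrows of $U$. So $\sigma'$ is exposed, a contradiction.

*Condition 3.* Give every $i$-element set the weight $\omega_i$, with $\omega_0=0$. To each $x=(\alpha,\beta)\in U$, with $|\alpha|=i$, assign a family $B(x)$ as follows.

- **(a)** If $\alpha$ meets $S$, then $B(x)$ consists of the sets $\rho\setminus S$ with $\rho\in\{\alpha,\beta\}$ and $|\rho\cap S|=1$. Its weight is at most $\omega_{i-1}+\omega_i$.
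- **(b)** If $\alpha$ misses $S$ and is not exposed, then $B(x)=\{\alpha,\beta\}$. Its weight is $\omega_i+\omega_{i+1}$.
- **(c)** If $\alpha$ misses $S$ and is exposed, then $B(x)$ consists of $\beta$ and the $i$ facets of $\beta$ other than $\alpha$. Its weight is $i\omega_i+\omega_{i+1}$.

By the hypothesis on the $\omega_i$, each $B(x)$ has weight at most $1$.

We claim that if $(\sigma,\sigma^+)\in W\setminus\Phi(U)$, then $\sigma$ lies in some $B(x)$.

First suppose $\sigma$ is exposed. As $\sigma$ misses $S$, a path exposing it has a last arrow $\alpha\to\sigma$, coming from some $x=(\alpha,\beta)\in U$. The simplex $\alpha$ is exposed too. If $\alpha$ misses $S$, then $\sigma\in B(x)$ by (c). If $\alpha$ meets $S$, then $\beta$ meets $S$ while its facet $\sigma$ does not. So $|\beta\cap S|=1$ and $\sigma=\beta\setminus S\in B(x)$ by (a).

Now suppose $\sigma$ is not exposed. Then some $x=(\alpha,\beta)\in U$ uses $\sigma$ or $\sigma^+$, and there are four possibilities.

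- If $\sigma=\alpha$, then (b) applies.
- If $\sigma=\beta$, then $\alpha$ misses $S$, and (b) or (c) applies.
- If $\sigma^+=\alpha$, then (a) applies.
- If $\sigma^+=\beta$ and $\alpha\ne\sigma$, then $\alpha$ meets $S$, and (a) applies.

In each case $\sigma\in B(x)$, which proves the claim.

So if $\Phi(U)=\varnothing$, the families $B(x)$ cover $\mathcal N(S)$, and $|U|\ge\sum_i\omega_iN_i(S)$. Lemma 1 completes the proof. ∎

*Proof of Corollary B.* For part 1, let $S$ consist of the given vertex, and take $\omega_i=1/j$ for $i\le j$ and $\omega_i=0$ for $i>j$.

For part 2, let $S$ be a minimum dominating set, and take $\omega=(1,0,0,\dots)$. Then $N_1(S)=n-\gamma$.

For part 3, let $S$ consist of one vertex of a $k$-dimensional simplex, and take $\omega_i=1/(i+1)$. Then
$$\eta(\Delta)\ge\sum_{i=1}^k\frac1{i+1}\binom ki=\frac{2^{k+1}-1}{k+1}-1.\qquad∎$$

**Comparison with (1) and (2).** The complement of the open neighbourhood of a vertex is a dominating set, so $n-\gamma\ge D$.

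For (2), discard isolated vertices, which changes neither $\mathcal M(\Delta)$ nor $n-\gamma$. Each colour class of a properly $2$-coloured maximal forest is then dominating. So for a graph with edge set $E$,
$$n-\gamma\ge n/2\ge |E|/D\ge h/(2d).$$

The gain can be substantial. A $D$-regular graph has $\gamma\le n\frac{1+\ln(D+1)}{D+1}$ [AS, Theorem 1.2.2]. Hence $\eta\ge(1-o(1))n$ as $D\to\infty$, whereas (2) gives $n/2$.

Equality $\eta=n-\gamma$ holds for complete graphs on at least two vertices [Ko, Theorem 3.1]. It holds for their disjoint unions too, since $\mathcal M$ turns disjoint unions into joins.

## 4. Proof of Theorem C

**The bound $\eta\ge\mu/(k+1)$.** Let $W$ be an acyclic matching of size $\mu$. For a pair $x=(\alpha,\beta)$, let $B(x)$ be the set of pairs of $W$ that use $\beta$ or a facet of $\beta$.

At most $\dim\beta+1$ pairs of $W$ use a facet of $\beta$. Any further member of $B(x)$ has $\beta$ as its lower simplex. There is at most one such member, and none if $\dim\beta=k$. Hence $|B(x)|\le k+1$.

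For an acyclic matching $U$, put $\Phi(U)=W\setminus\bigcup_{x\in U}B(x)$. Then $U\cup\Phi(U)$ is a matching, and no arrow leads from a lower simplex of $U$ to a lower simplex of $\Phi(U)$. A directed cycle would therefore come entirely from $U$ or entirely from $W$, which is impossible. The map $\Phi$ reverses inclusions, and $\Phi(U)=\varnothing$ forces $(k+1)|U|\ge\mu$. Now apply Lemma 1.

**The bound $\mu/(k+1)\ge h/((k+2)d)$.** For a simplex $\sigma$, let
$$L(\sigma)=\{v\notin\sigma:\sigma\cup\{v\}\in\Delta\},\qquad u(\sigma)=|L(\sigma)|.$$
Then $h=\sum_\sigma u(\sigma)$. The set $\sigma\cup L(\sigma)$ lies in the closed neighbourhood of any vertex of $\sigma$, so $|\sigma|+u(\sigma)\le D+1\le d+1$.

Order the vertices linearly. Whenever the first vertex $v$ of $\sigma\cup L(\sigma)$ lies in $L(\sigma)$, take the pair $(\sigma,\sigma\cup\{v\})$. This is the familiar lexicographic matching; compare the apparent pairs of [Ba].

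It is indeed a matching. The lower simplex of a chosen pair determines the upper one, and the upper one determines the lower one by deletion of its first vertex. Moreover, $\sigma\cup\{v\}$ cannot also be a lower simplex, since that would require a vertex of $L(\sigma)$ earlier than $v$. The matching is acyclic, because the first vertex becomes strictly earlier along each arrow.

For a uniformly random order, $\sigma$ is a lower simplex with probability $u(\sigma)/(|\sigma|+u(\sigma))$. Taking expectations gives $\mu\ge h/(d+1)$. Finally, $d\ge k+1$ gives $(k+1)(d+1)\le(k+2)d$.

**The last bound.** Put each vertex into $S$ independently with probability $p=(\ln d)/d$. If $u(\sigma)>0$, then $|\sigma|\le k$ and $u(\sigma)\le d$. The function $u\mapsto1-(1-p)^u$ is concave, and $(1-p)^d\le1/d$. Therefore
$$\Pr[\sigma\in\mathcal N(S)]=(1-p)^{|\sigma|}\bigl(1-(1-p)^{u(\sigma)}\bigr)\ge(1-p)^k\Bigl(1-\frac1d\Bigr)\frac{u(\sigma)}d\ge\Bigl(1-kp-\frac1d\Bigr)\frac{u(\sigma)}d.$$
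So some $S$ has $|\mathcal N(S)|\ge(1-kp-1/d)\,h/d$. Apply Theorem A with $\omega_i=1/k$ for $i\le k$ and $\omega_i=0$ for $i>k$. ∎

## 5. From maximal matchings to upper bounds

A small maximal simplex does not in general force low connectivity. The next lemma shows that for Morse complexes it does, under a suitable hypothesis and after a small change in the underlying complex.

**Lemma 2.** *Let $F$ be an inclusion-maximal acyclic matching on $K$, and let $T$ be its set of upper simplices. Suppose every member of $T$ is a maximal simplex of $K$. Then $\eta(K\setminus J)\le|F|$ for some $J\subseteq T$.*

*Proof.* Put $m=|F|=|T|$. For disjoint $I,J\subseteq T$, take the augmented chain complex of $\mathcal M(K\setminus J)$. Let $C(I,J)$ be its quotient by the subcomplex spanned by the matchings that fail to use some member of $I$. A basis of $C(I,J)$ consists of the acyclic matchings $U$ that use every member of $I$ and no member of $J$, with $U$ in degree $|U|-1$.

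For $\tau\in T\setminus(I\cup J)$, separating the matchings according to whether they use $\tau$ gives a short exact sequence
$$0\to C(I,J\cup\{\tau\})\to C(I,J)\to C(I\cup\{\tau\},J)\to0.$$

Suppose $\eta(K\setminus J)\ge m+1$ for every $J\subseteq T$. Then $H_j(C(\varnothing,J))=0$ for all $J$ and all $j\le m-1$. Using the exact sequences
$$H_j(C(I,J))\to H_j(C(I\cup\{\tau\},J))\to H_{j-1}(C(I,J\cup\{\tau\}))$$
and induction on $|I|$, we get $H_j(C(I,J))=0$ for all $I,J$ and all $j\le m-1$.

However, $F$ is a cycle of degree $m-1$ in $C(T,\varnothing)$, since deleting any of its pairs leaves a member of $T$ unused. It is not a boundary, since it lies in no larger acyclic matching. This is a contradiction. ∎

The next lemma lets us work only in the top dimension.

**Lemma 3.** *Let $K$ have dimension $k\ge2$ and $N$ vertices. Let $F_k$ be inclusion-maximal among the acyclic matchings all of whose upper simplices are $k$-dimensional. Then there is a complex $\Delta$ of dimension at most $k$, on $N+k-1$ vertices, that contains every $k$-dimensional simplex of $K$ not used by $F_k$ and satisfies*
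$$\eta(\Delta)\le|F_k|+k(N+k)^{k-1}.$$

*Proof.* Put $K_k=K$. For $j=k-1,\dots,1$, take a new vertex $z_j$ and define
$$K_j=K_{j+1}\cup\bigl\{\rho\cup\{z_j\}:\ \rho\in K_{j+1}\cup\{\varnothing\},\ |\rho|\le j\bigr\},$$
$$F_j=\bigl\{(\sigma,\sigma\cup\{z_j\}):\ \sigma\in K_{j+1},\ |\sigma|=j\bigr\}.$$
Step $j$ adds only simplices that contain $z_j$ and have at most $j+1$ vertices. We check the hypotheses of Lemma 2 for $F=F_1\cup\dots\cup F_k$ on $K_1$.

*$F$ is a matching.* By cardinality, a clash could occur only between an upper simplex of $F_j$ and a lower simplex of $F_{j+1}$. The former contains $z_j$ and the latter does not.

*$F$ is acyclic.* Arrows preserve cardinality, so a cycle would come from a single $F_j$. The matching $F_k$ is acyclic by assumption. For $j<k$, every arrow of $F_j$ ends at a simplex containing $z_j$, which is not a lower simplex of $F_j$.

*Upper simplices are maximal.* This is clear for $F_k$. For $j<k$, an upper simplex of $F_j$ has $j+1$ vertices and is maximal in $K_j$. Later steps add only simplices with at most $j$ vertices.

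*$F$ is maximal.* Let $(\sigma,\tau)$ be a pair of $K_1$ outside $F$, and put $j=|\sigma|$. If $j=k$, the pair lies in $K$ and cannot be added even to $F_k$. If $j<k$, then $\tau\in K_j$. Either $z_j\in\tau$, and then $F_j$ uses $\tau$, or $\tau\in K_{j+1}$, and then $F_j$ uses $\sigma$.

Since $|F_j|\le(N+k)^{k-1}$ for $j<k$, Lemma 2 gives the required complex $\Delta=K_1\setminus J$. ∎

## 6. Small maximal matchings

Fix $k\ge2$. We will build a matching in which many paths pass through one common simplex. Most pairs then cannot be added, because they would close a cycle.

The *ridges* of a family $P$ of $(k+1)$-sets are the $k$-subsets of its members. The *dual graph* of $P$ joins two members if they share a ridge. Call $P$ a *pseudomanifold* if its dual graph is connected and every ridge lies in at most two members. A *boundary ridge* is one that lies in exactly one member.

The next lemma is the usual collapse along a dual spanning tree.

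**Lemma 4.** *Let $\alpha$ be a boundary ridge of a pseudomanifold $P$. There is an acyclic matching whose set of upper simplices is $P$ and in which $\alpha\rightsquigarrow\rho$ for every ridge $\rho$ of $P$.*

*Proof.* Root a spanning tree of the dual graph at the member containing $\alpha$. Match the root with $\alpha$, and match every other member with the ridge it shares with its parent. Write $\lambda(\tau)$ for the ridge matched with $\tau$.

These ridges are distinct, since each ridge lies in at most two members and $\alpha$ lies in only one. For the same reason, $\lambda(\tau)\to\lambda(\tau')$ holds exactly when $\tau$ is the parent of $\tau'$. So the matching is acyclic, and $\alpha\rightsquigarrow\lambda(\tau)$ for every $\tau$. Every other facet of $\tau$ is reached from $\lambda(\tau)$ by one arrow. ∎

**Proposition 5.** *Let $V$ be a set of size $N$. Suppose we are given:*

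- *pseudomanifolds $P_1,\dots,P_b$ of $(k+1)$-subsets of $V$, where $b\ge1$, with pairwise disjoint sets of ridges and at least two boundary ridges each;*
- *a family $A$ of $k$-subsets of $V$, none of which is a ridge of any $P_i$;*
- *a nonempty family $\mathcal T$ of $(k+1)$-subsets of $V$, such that each member has at least one facet in $A$, and each of its facets outside $A$ is a ridge of some $P_i$.*

*Then there is a $k$-dimensional complex $\Delta\supseteq\mathcal T$ on $N+O(1)$ vertices with*
$$\eta(\Delta)\le|A|+\sum_{i=1}^b|P_i|+O(N^{k-1}).$$
*The implied constants depend only on $k$ and $b$.*

*Proof.* Take new vertices $y_1,\dots,y_k$. Put $Y_0=\varnothing$ and $Y_i=\{y_1,\dots,y_i\}$.

**Step 1: joining the pseudomanifolds.** Choose distinct boundary ridges $\alpha_i,\beta_i$ of each $P_i$, and put $\beta_0=Y_k$. For $i=1,\dots,b$, form a sequence of length $4k$: first the vertices of $\beta_{i-1}$, then $2k$ new vertices private to this $i$, then the vertices of $\alpha_i$. Let $Q_i$ consist of the $3k$ sets formed by $k+1$ consecutive terms.

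The sets $\beta_{i-1}$ and $\alpha_i$ are distinct, though they may intersect. Each of them lies in exactly one member of $Q_i$, and every other ridge of $Q_i$ contains a private vertex. The members containing a given private vertex all lie within the first $3k$ terms or all lie within the last $3k$ terms. In either range the terms are distinct, so a ridge containing that vertex lies in at most two members. Consecutive members of $Q_i$ share a ridge.

It follows that
$$P=Q_1\cup P_1\cup\dots\cup Q_b\cup P_b$$
is a pseudomanifold with boundary ridge $Y_k$, and $|P|=\sum_i|P_i|+3kb$. Its ridges contained in $V$ are exactly the ridges of the $P_i$. No member of $P$ meets both $V$ and $Y_k$.

Let $F_{\rm out}$ be the matching given by Lemma 4 for $P$ and $\alpha=Y_k$.

**Step 2: routing $A$ to $Y_k$.** Let $F_{\rm in}$ consist of the pairs
$$(\rho\cup Y_i,\ \rho\cup Y_{i+1}),\qquad 0\le i\le k-1.$$
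Here $\rho$ ranges over $A$ when $i=0$, and over all $(k-i)$-subsets of $V$ when $i\ge1$. This is a matching of size $|A|+O(N^{k-1})$.

Each simplex it uses either belongs to $A$ or meets both $V$ and $Y_k$. So it uses no member and no ridge of $P$, and $F=F_{\rm in}\cup F_{\rm out}$ is a matching.

The matching $F$ is acyclic. Arrows starting at ridges of $P$ come from $F_{\rm out}$ and end at ridges of $P$. Since $F_{\rm out}$ is acyclic, no cycle contains a ridge of $P$. A cycle would therefore consist of lower simplices of $F_{\rm in}$. But every arrow from $\rho\cup Y_i$ ends at a set containing $y_{i+1}$, so the index $i$ would strictly increase along the cycle.

Starting from a member of $A$, we can follow arrows of $F_{\rm in}$ that replace its vertices one at a time by $y_1,\dots,y_k$. Hence
$$\sigma'\rightsquigarrow Y_k\rightsquigarrow\sigma\qquad\text{for every }\sigma'\in A\text{ and every ridge }\sigma\text{ of }P. \tag{3}$$

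**Step 3: maximality.** Let $K$ be the complex generated by $\mathcal T$ and the upper simplices of $F$. The matching $F$ uses no member of $\mathcal T$, because such a member lies in $V$ and has a facet in $A$.

Suppose a pair $(\sigma,\tau)$ with $\dim\tau=k$ could be added to $F$. Then $\tau$ is unused, so $\tau\in\mathcal T$. Also $\sigma$ is unused, so $\sigma\notin A$, and therefore $\sigma$ is a ridge of $P$. Choose a facet $\sigma'\in A$ of $\tau$. The new pair creates the arrow $\sigma\to\sigma'$, which closes a cycle by (3).

So $F$ satisfies the hypothesis of Lemma 3, and that lemma gives $\Delta$. ∎

To apply Proposition 5, we need pseudomanifolds with about $k$ ridges per member.

**Lemma 6.** *Let $q$ be a positive multiple of $k$, and let $X_0,\dots,X_k$ be disjoint sets of size $q$. There is a pseudomanifold $P$ with at least two boundary ridges such that:*

- *its ridges are exactly the $(k+1)q^k$ sets that take one vertex from each of $k$ of the $X_i$;*
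- *$|P|\le(1+1/k)\,q^k+q^{k-1}$.*

*Proof.* Identify each $X_i$ with $\mathbb Z_q$. A set with one vertex in each $X_i$ is then a vector $x=(x_0,\dots,x_k)\in\mathbb Z_q^{k+1}$. Let $e_0,\dots,e_k$ be the standard basis vectors. Since $k\mid q$, we may define $\ell(x)=\sum_i i\,x_i\in\mathbb Z_k$. Put $P=P^0\cup P^1$, where
$$P^0=\Bigl\{x:\sum_i x_i=0\Bigr\},\qquad P^1=\Bigl\{x:\sum_i x_i=1,\text{ and }\bigl(\ell(x)=0\text{ or }x_0=0\bigr)\Bigr\}.$$
Then $|P^0|=q^k$. The map $\ell$ is a surjective homomorphism of the coordinates $x_1,\dots,x_k$, so $|P^1|\le q^k/k+q^{k-1}$.

Any assignment of $k$ of the coordinates extends to exactly one member of $P^0$ and to at most one member of $P^1$. So the ridges are as stated, and each lies in at most two members. The vector $e_0+e_1-e_k$ has coordinate sum $1$ and is not in $P^1$, so its $k+1$ facets are boundary ridges.

It remains to show that the dual graph is connected. Each $x\in P^1$ is adjacent to $x-e_i\in P^0$ for every $i$, so it suffices to connect the members of $P^0$.

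Given $y\in P^0$, choose $i\in\{1,\dots,k\}$ with $\ell(y)+i=0$ in $\mathbb Z_k$. Then $y+e_i\in P^1$ joins $y$ to $y+e_i-e_0$, whose zeroth coordinate is $y_0-1$. Repeating this step, we reach a member of $P^0$ with zeroth coordinate $0$.

If $y\in P^0$ has $y_0=0$, then $y+e_i\in P^1$ for all $i\ge1$. So $y$ is joined to $y+e_i-e_j$ for all $i,j\ge1$. These differences generate the group $\{y\in P^0:y_0=0\}$, which proves connectedness. ∎

## 7. Proofs of Theorems D and E

*Proof of Theorem D.* The inequality $N_k(\{v\})\le\mu$ holds because the pairs $(\sigma,\sigma\cup\{v\})$ form an acyclic matching. For $k=1$, take a single edge, whose Morse complex is $S^0$.

For $k\ge2$, take $P$ from Lemma 6 and a new vertex $v$. Put $V=X_0\cup\dots\cup X_k\cup\{v\}$. Let $A$ consist of all $k$-subsets of $V$ containing $v$, and let
$$\mathcal T=\{\sigma\cup\{v\}:\sigma\text{ a ridge of }P\}.$$
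The hypotheses of Proposition 5 hold with $b=1$, and $|A|=O(q^{k-1})$. We obtain a $k$-dimensional complex $\Delta$ with
$$\eta(\Delta)\le\frac{k+1}{k}\,q^k+O(q^{k-1}),\qquad N_k(\{v\})\ge|\mathcal T|=(k+1)q^k.$$
Now take $q$ large. ∎

For Theorem E we use the following result of Pippenger, which extends work of Frankl and Rödl [FR]; see [PS] or [AS, §4.7].

> **Pippenger's theorem.** Fix $r\ge2$. Consider a sequence of $r$-uniform hypergraphs, with a parameter $R\to\infty$. Suppose that, uniformly, every vertex lies in $(1+o(1))R$ edges and every two distinct vertices lie in $o(R)$ common edges. Then there are families of pairwise disjoint edges covering all but an $o(1)$ fraction of the vertices.

**Lemma 7.** *Fix $k\ge2$ and $0<a<1$. For large $m$ there is a family $\mathcal B$ of $(k+1)$-subsets of $[m]$, no two of which share a $k$-subset, with the following property. Let $\mathcal A$ be the family of $k$-subsets of $[m]$ lying in no member of $\mathcal B$. Let $\mathcal C$ be the family of $(k+1)$-subsets containing a member of $\mathcal A$. Then, as $m\to\infty$,*
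$$|\mathcal A|=(a+o(1))\binom mk,\qquad|\mathcal C|\ge\bigl(1-(1-a)^{k+1}-o(1)\bigr)\binom m{k+1}.$$

*Proof.* Colour each $k$-subset of $[m]$ red independently with probability $a$. For a $k$-set $\sigma$, let $Z_\sigma$ count the $w\notin\sigma$ for which none of the $k$ facets of $\sigma\cup\{w\}$ containing $w$ is red. Different $w$ involve different $k$-sets, so $Z_\sigma$ is binomial with parameters $m-k$ and $(1-a)^k$.

By Chernoff's bound and a union bound, we can fix a colouring with $(a+o(1))\binom mk$ red sets in which $Z_\sigma=(1+o(1))(1-a)^km$ uniformly in $\sigma$.

Call a $(k+1)$-set *clean* if it has no red facet. The number of clean sets is
$$\frac1{k+1}\sum_{\sigma\text{ not red}}Z_\sigma=\bigl((1-a)^{k+1}+o(1)\bigr)\binom m{k+1}.$$

Form the $(k+1)$-uniform hypergraph whose vertices are the non-red $k$-sets and which has one edge for each clean set, consisting of its facets. The degree of $\sigma$ is $Z_\sigma$, and two vertices lie in at most one common edge. Pippenger's theorem gives a family $\mathcal B$ of clean sets, no two sharing a facet, that covers all but $o(m^k)$ of the non-red $k$-sets.

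Thus $\mathcal A$ consists of the red sets and $o(m^k)$ others. In particular, $\mathcal C$ contains every $(k+1)$-set that is not clean. ∎

*Proof of Theorem E.* The lower bound is part of Theorem C.

For the upper bound, fix $a\in(0,1)$ and a large $m$, and take $\mathcal A,\mathcal B,\mathcal C$ from Lemma 7. Then
$$(k+1)|\mathcal B|=\binom mk-|\mathcal A|.$$
Let $q$ be a multiple of $k$, and put $V=[m]\times\mathbb Z_q$. A *lift* of a set $I\subseteq[m]$ is a subset of $V$ that projects bijectively onto $I$.

Let $A$ consist of all lifts of members of $\mathcal A$, and let $\mathcal T$ consist of all lifts of members of $\mathcal C$. For each $B\in\mathcal B$, apply Lemma 6 to the sets $\{i\}\times\mathbb Z_q$ with $i\in B$. This gives a pseudomanifold $P_B$ whose ridges are exactly the lifts of the facets of $B$.

These ridge sets are pairwise disjoint and disjoint from $A$. Together with $A$, they contain every lift of every $k$-subset of $[m]$. Every member of $\mathcal T$ has a facet in $A$. So Proposition 5 applies. It gives a $k$-dimensional complex $\Delta_q\supseteq\mathcal T$ on $mq+O(1)$ vertices with
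$$\eta(\Delta_q)\le\Bigl(|\mathcal A|+\frac1k\Bigl(\binom mk-|\mathcal A|\Bigr)\Bigr)q^k+O(q^{k-1}).$$
The implied constants do not depend on $q$.

Each neighbour of a simplex in the Hasse diagram is obtained by adding or deleting one vertex. So $d(\Delta_q)$ is at most the number of vertices, and
$$d(\Delta_q)\le mq+O(1),\qquad h(\Delta_q)\ge(k+1)|\mathcal T|=(k+1)|\mathcal C|\,q^{k+1}.$$
Letting $q\to\infty$ in $c_k\le\eta(\Delta_q)\,d(\Delta_q)/h(\Delta_q)$ gives
$$c_k\le\frac{m\bigl(|\mathcal A|+\frac1k\bigl(\binom mk-|\mathcal A|\bigr)\bigr)}{(k+1)|\mathcal C|}.$$
Now let $m\to\infty$ and use $(k+1)\binom m{k+1}=(m-k)\binom mk$. We obtain
$$c_k\le\frac{a+(1-a)/k}{1-(1-a)^{k+1}}.$$

Taking $a=1/k$ gives the upper bound in the theorem. Since $1-(1-1/k)^{k+1}>1-e^{-1}>0.632$, this bound is less than $2/(0.632\,k)<3.17/k$.

For $k=5$ the bound is
$$\frac{9/25}{1-(4/5)^6}=\frac{5625}{11529}<\frac12 .$$
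For $k\ge6$ we have $(2k-1)/k^2\le11/36$, so $c_k<(11/36)/0.632<\frac12$. Hence (2) fails in every dimension $k\ge5$. Since $c_k\to0$, no positive constant works in all dimensions. ∎

## References

[AS] N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[Ba] U. Bauer, Ripser: efficient computation of Vietoris–Rips persistence barcodes, *J. Appl. Comput. Topol.* 5 (2021).

[BF] J. Belk and B. Forrest, Rearrangement groups of fractals, *Trans. Amer. Math. Soc.* 372 (2019).

[Bj] A. Björner, Topological methods, in *Handbook of Combinatorics*, Elsevier, 1995.

[CJ] M. K. Chari and M. Joswig, Complexes of discrete Morse functions, *Discrete Math.* 302 (2005), 39–51.

[DLS] C. Donovan, M. Lin and N. A. Scoville, On the homotopy and strong homotopy type of complexes of discrete Morse functions, *Canad. Math. Bull.* 66, no. 1, 19–37.

[DS] C. Donovan and N. A. Scoville, Star clusters in the matching, Morse, and generalized complex of discrete Morse functions, *New York J. Math.* 29 (2023), 1393–1412.

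[FR] P. Frankl and V. Rödl, Near perfect coverings in graphs and hypergraphs, *European J. Combin.* 6 (1985).

[Jo] D. Jojić, Shellability of complexes of directed trees, arXiv:1109.4475.

[KK] J. Kim and M. Kim, Domination numbers and noncover complexes of hypergraphs, arXiv:2101.01850.

[Ko] D. N. Kozlov, Complexes of directed trees, *J. Combin. Theory Ser. A* 88 (1999), 112–122.

[Me] R. Meshulam, Domination numbers and homology, *J. Combin. Theory Ser. A* 102 (2003).

[PS] N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, *J. Combin. Theory Ser. A* 51 (1989), 24–42.

[Sc] N. A. Scoville, The complex of discrete Morse matchings of the $n$-simplex: homotopy types and structural results, arXiv:2604.18172 (2026).

[SZ] N. A. Scoville and M. C. B. Zaremsky, Higher connectivity of the Morse complex, *Proc. Amer. Math. Soc. Ser. B* 9 (2022), 135–149; arXiv:2004.10481.
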